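\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}\newcommand{\bs}{\mathbf s}\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The power saving in Manin's conjecture]{The size of the power saving in Manin's conjecture for the hypersurfaces $x_1/y_1+\dots+x_n/y_n=0$}
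\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Destagnol proved the Manin--Peyre conjecture for the hypersurface $\sum x_i/y_i=0$ in $\mathbb P^{2n-1}_{\Q}$ with an error term saving less than one logarithm. We obtain the full polynomial main term and an explicit power saving for every $n\ge4$. We also bound the best possible saving from above. Both bounds involve the same invariant of $0/1$ matrices. The best exponent valid for all weighted maximum heights is $n^{-n/2}e^{O(n)}$, and the recent zero-free half-plane for $\zeta$ determines it up to an absolute constant. On the Lindel\"of hypothesis we find the asymptotic size of the best exponent for each of these heights, including the standard one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
For $n\ge3$, consider the hypersurface $W_n\subset\mathbb P^{2n-1}_\Q$ with equation $\sum_ix_i\prod_{j\ne i}y_j=0$. On the open set $U_n$ where no $y_i$ vanishes, the equation becomes
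\begin{equation}\label{eq}
\frac{x_1}{y_1}+\dots+\frac{x_n}{y_n}=0,
\end{equation}
and $W_n$ is an equivariant compactification of $U_n\cong\mathbb G_a^{n-1}\times\mathbb G_m^{n-1}$. Each $\bc\in\R^n$ gives an anticanonical height and a counting function,
\[
H_\bc(x,y)=\max_{1\le i\le n}\big(e^{-c_i}\max(|x_i|,|y_i|)\big)^n,\qquad
N_\bc(B)=\#\{P\in U_n(\Q):H_\bc(P)\le B\},
\]
where the coordinates are coprime integers. The standard height is $H_{\mathbf 0}$.

Blomer, Br\"udern and Salberger \cite{BBS} proved the Manin--Peyre conjecture for $W_3$ with a power saving. Destagnol \cite{D} showed for every $n\ge3$ that
\begin{equation}\label{dest}
N_{\mathbf 0}(B)=c_{\rm Peyre}B(\log B)^{2^n-n-1}+O\big(B(\log B)^{2^n-n-2}\log\log B\big),
\end{equation}
where $c_{\rm Peyre}>0$ is Peyre's constant. A power saving for $n\ge4$ is anticipated in \cite[\S1.3]{BBS} and in the introduction of \cite{BD}, but neither paper proves it. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have recently obtained the leading term for a general class of compactifications of solvable groups over number fields; their theorem has no error term. For the simpler sum $\sum_{y_i\le X}1/\operatorname{lcm}(y_1,\dots,y_n)$, Kim \cite{Kim} proved a power saving in which Hadamard's determinant bound already appears.

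\subsection{Results}
Our aim is to prove a power saving for all $n\ge4$ and to find how large it can be. Two quantities are involved. The first is defined by $K_1=1$ and
\[
K_n=\max\big\{u^{\mathsf T}A^{-1}v:\ A\in\{0,1\}^{(n-1)\times(n-1)}\text{ invertible},\ u,v\in\{0,1\}^{n-1}\big\}.
\]
We have $K_2=1$, $K_3=2$, $K_4=3$ and (see Lemma \ref{K})
\begin{equation}\label{size}
n^{n/2}2^{-2n+o(n)}\le K_n\le2^{-n}(n+1)^{(n+1)/2}.
\end{equation}
The second is the supremum $\eta_n$ of the numbers $\eta\in(0,\frac12)$ such that, for every $\eps>0$,
\begin{equation}\label{mom}
\int_0^T|\zeta(1-\eta+it)|^{2^{n-1}}dt\ll T^{1+\eps}\qquad(T\ge1).
\end{equation}
It is classical that $\eta_n\ge2^{2-n}$ \cite[Theorem 7.7]{Ti}, and Heath-Brown \cite{HB} showed that $\eta_4\ge\frac38$.

\begin{theor}\label{main}
Let $n\ge4$ and $\bc\in\R^n$. There is a polynomial $Q_\bc$ of degree $2^n-n-1$ such that, for $B\ge2$ and every $\eps>0$,
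\[
N_\bc(B)=BQ_\bc(\log B)+O\big(B^{1-\eta_n/(nK_n)+\eps}\big).
\]
The leading coefficient of $Q_{\mathbf 0}$ is Peyre's constant.
\end{theor}

Let $\delta_n(\bc)$ be the supremum of the $\delta$ for which $N_\bc(B)=BQ_\bc(\log B)+O(B^{1-\delta})$. Thus $\delta_4(\bc)\ge1/32$, and $\delta_n(\bc)\ge4n^{-1}(n+1)^{-(n+1)/2}$ for all $n\ge4$.

\begin{theor}\label{omega}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, the inequality
\begin{equation}\label{upper}
\delta_n(\bc)\le\Big(\frac12+\frac9n\Big)\frac1{nK_n}
\end{equation}
holds
\begin{enumerate}
\item[(a)] for every $\bc\in\R^n$, provided that $\eta_nK_n\ge\frac45K_{n-1}$;
\item[(b)] for every $\bc$ outside a meagre subset of $\R^n$, with no proviso.
\end{enumerate}
\end{theor}

Neither theorem uses an unproved hypothesis. The preprint \cite{OA} proves that $\zeta(s)\ne0$ for $\re s>\frac78$. We use that result only in part (ii) of the following corollary.

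\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] We have $\inf_\bc\delta_n(\bc)=n^{-n/2}e^{O(n)}$.
\item[(ii)] Given the theorem of \cite{OA}, we have $\delta_n(\bc)\ge1/(8nK_n)$ for all $n\ge4$ and all $\bc$, and $\inf_\bc\delta_n(\bc)\asymp1/(nK_n)$. Moreover, for all $n$ in an infinite sequence with bounded gaps,
\[
\tfrac18\le nK_n\delta_n(\bc)\le\tfrac12+\tfrac9n\qquad\text{for every }\bc\in\R^n.
\]
\item[(iii)] On the Lindel\"of hypothesis, $\frac12\le nK_n\delta_n(\bc)\le\frac12+\frac9n$ for all large $n$ and all $\bc$. In particular $\delta_n(\mathbf 0)\sim1/(2nK_n)$.
\end{enumerate}
\end{cor}

\noindent\textbf{Remarks.}
\begin{itemize}
\item For the standard height we do not prove \eqref{upper} unconditionally for \emph{every} large $n$. That would follow from $\eta_n>0.41$, or from \cite{OA} together with $K_n\ge7K_{n-1}$ for all large $n$.
\item We do not pass to a torsor. We apply Poisson summation on $\mathbb G_a^{n-1}$, as in \cite{CLT}, and then a Tauberian argument in several variables in the spirit of \cite{Br}. The proof of Theorem \ref{omega} also uses multivariate truncated powers (see \cite{DM}) and Bohr's method for the values of $\zeta$.
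\end{itemize}

\section{Notation}
The letter $I$ denotes a non-empty subset of $[n]=\{1,\dots,n\}$, with indicator vector $\one_I$. We put $\one=\one_{[n]}$ and $v_I=\sum_{i\in I}v_i$. For a family $\cF$ of such subsets, $\langle\cF\rangle$ is the span of their indicator vectors. We write $\hat g(\bs)=\int g(u)e^{-\bs\cdot u}du$ for the Laplace transform, $\partial_v$ for the derivative along $v$, and $e(x)=e^{2\pi ix}$. Implied constants may depend on $n$, on $\bc$ and on an arbitrarily small $\eps>0$, whose value may change from line to line.

For a partition $\pi$ of $[n]$, let $m(\pi)$ be the size of its largest block, $k(\pi)$ the number of its singletons, and $\cI_\pi$ the family of the sets $I$ contained in a block. The partition with one block is $\pi_0$.

We call $w\in\Q^n$ a \emph{normal} if $w_{[n]}=1$ and the family $\cF_w=\{I:w_I=0\}$ spans $w^\perp$. There are finitely many normals, and we set
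\[
K(w)=\max_Iw_I=\tfrac12(1+\|w\|_1).
\]

\begin{lemma}\label{K}
We have $K_n=\max_wK(w)$ and $2K_n-1=\max_\Sigma\|\Sigma^{-1}\one\|_1$, where $\Sigma$ runs over the invertible $\pm1$ matrices of order $n$. The bounds \eqref{size} hold, and for $n,m\ge2$,
\[
K_{n+1}\ge\max\big(\tfrac32,2-\tfrac2n\big)K_n,\qquad K_{n+m-1}\ge K_nK_m.
\]
\end{lemma}

\begin{proof}
Let $n\ge2$. A normal $w$ has a coordinate $\le0$, say $w_n$. Take a basis of $w^\perp$ in $\cF_w$ and replace the sets containing $n$ by their complements. This gives a system $A(w_1,\dots,w_{n-1})^{\mathsf T}=v$ with $A,v$ as in the definition of $K_n$. Conversely every such system defines a normal, so $K_n=\max K(w)$. Using the rows $\one-2\cdot\one_I$, we see that $w$ is a normal exactly when $\Sigma w=\one$ for some $\Sigma$ having $\one$ as a row. Any $\Sigma$ takes this form after changing the signs of columns, which gives the second formula.

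By Cramer's rule each $w_I$ is a quotient of two $0/1$ determinants of order $n$. Hadamard's bound for these gives the upper bound in \eqref{size}, even with its integer part. Since also $K_n\ge n-1$, the values of $K_2,K_3,K_4$ follow. The lower bound in \eqref{size} is the theorem of Alon and V\~u \cite{AV}: for every $n$, the inverse of some $0/1$ matrix of order $n$ has an entry of modulus at least $n^{n/2}2^{-2n+o(n)}$. Here we use that $|w_I|\le K(w)$.

Now let $\Sigma w=\one$, with $\|w\|_1=2K_n-1$ and $|w_n|=\min|w_i|$. Repeat the last column of $\Sigma$ and add the row $(-\sgn w_1,\dots,-\sgn w_{n-1},1,-1)$, where $\sgn0=1$. The new matrix is invertible. The new solution is $(w_1,\dots,w_{n-1},a,b)$, where $a+b=w_n$ and $a-b=1+\sum_{i<n}|w_i|$. Hence $2K_{n+1}-1\ge(2-2/n)(2K_n-1)+1$. Together with the small values, this proves the first inequality.

Finally let $(A,u,v)$ and $(A',u',v')$ be extremal for $K_n$ and $K_m$. The inverse of $\left(\begin{smallmatrix}A&0\\v'u^{\mathsf T}&A'\end{smallmatrix}\right)$ has a submatrix with sum $-K_nK_m$, which proves the second inequality.
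\end{proof}

For $n\ge4$ and $\pi\ne\pi_0$ it follows that
\begin{equation}\label{gap}
K_n\ge\tfrac32K_{n-1}\ge\big(1+\tfrac12k(\pi)\big)K_{m(\pi)}.
\end{equation}
Indeed $k(\pi)\le n-m(\pi)$ if $m(\pi)\ge2$, and for $m(\pi)=1$ we use $K_{n-1}\ge n-2$.

\begin{lemma}\label{normal}
A normal with a zero coordinate satisfies $K(w)\le K_{n-1}$. If $\one\notin\langle\cF\rangle$, there is a normal $w$ with $\cF\subset\cF_w$. We may take $K(w)\le K_{n-1}$ if $\dim\langle\cF\rangle\le n-2$, and we may take $K(w)\le K_{m(\pi)}$ if $\cF\subset\cI_\pi$.
\end{lemma}

\begin{proof}
Deleting or inserting a zero coordinate preserves normals. To construct $w$, add to $\cF$ singletons forming a basis of a complement of $\R\one+\langle\cF\rangle$. If $\dim\langle\cF\rangle\le n-2$, at least one singleton is added, so $w$ has a zero coordinate. If $\cF\subset\cI_\pi$, the indicator of some block lies outside $\langle\cF\rangle$. We then make the construction inside that block and extend by zeros.
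\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Reduction to a count in boxes}
For $u\in\R^n$, let $M(u)$ be the number of integer solutions of \eqref{eq} with $|x_i|\le e^{u_i}$ and $1\le y_i\le e^{u_i}$, and put $f(u)=e^{-u_{[n]}}M(u)$. Changing signs and removing common factors gives
\[
2^{n-1}M(\lambda\one+\bc)=\sum_{d\ge1}N_\bc(e^{n\lambda}/d^n).
\]
Let $0<\theta<1$. By this identity and its M\"obius inverse, a formula $N_\bc(B)=BQ(\log B)+O(B^{1-\theta/n})$ with $Q$ a polynomial is equivalent to a formula
\begin{equation}\label{goal}
f(\lambda\one+\bc)=P(\lambda)+O(e^{-\theta\lambda})\qquad(\lambda\ge0)
\end{equation}
with $P$ a polynomial. Since $H_\bc\asymp H_{\mathbf 0}$, the assertions on the degree and the leading coefficient will follow from \eqref{dest}.

\subsection{Poisson summation}
Put $\Omega_\eta=\{\bsig\in\R^n:\sigma_I>-\eta\text{ for all }I\}$ and $h_s(r)=\max(1,|r|)^{-1-s}$. For $\re s_i>0$ define
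\[
D(\bs)=\sum_{y_1,\dots,y_n\ge1}\frac{y_1^{-s_1}\cdots y_n^{-s_n}}{\operatorname{lcm}(y_1,\dots,y_n)},\qquad
J(\bs)=\int_{r_1+\dots+r_n=0}\prod_ih_{s_i}(r_i)\,dr_1\cdots dr_{n-1}.
\]

\begin{lemma}\label{poisson}
For $\re s_i>0$ the integral $\hat f(\bs)$ converges absolutely and equals $\sum_\pi Z_\pi(\bs)$, where
\[
Z_\pi(\bs)=G_\pi(\bs)\prod_i(1+s_i)^{-1}\prod_{I\in\cI_\pi}\zeta(1+s_I).
\]
The function $G_\pi$ is holomorphic for $\re\bs\in\Omega_{1/2}$, and $G_\pi(\bs)\ll(1+\|\bs\|)^{k(\pi)/2+\eps}$ there, locally uniformly in $\re\bs$. Moreover $Z_{\pi_0}=DJ\prod_i(1+s_i)^{-1}$.
\end{lemma}

\begin{proof}
We have $\hat f(\bs)\prod(1+s_i)=\sum_y\sum_x\prod y_i^{-1-s_i}h_{s_i}(x_i/y_i)$, summed over the solutions of \eqref{eq}. Fix $y$ and let $L=\operatorname{lcm}(y_i)$. Orthogonality and Poisson summation give
\begin{align*}
\sum_x\prod_ih_{s_i}(x_i/y_i)&=\frac1L\int_{-1/2}^{L-1/2}\prod_i\sum_{x\in\Z}h_{s_i}(x/y_i)e(\xi x/y_i)\,d\xi\\
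&=\frac{y_1\cdots y_n}L\sum_a\int_{-1/2}^{1/2}\prod_i\tilde h_{s_i}(\xi+a_i)\,d\xi.
\end{align*}
Here $\tilde h_s(\xi)=\int h_s(r)e(r\xi)dr\ll_s(1+|\xi|)^{-2}$. By the Chinese remainder theorem, $a$ runs over the vectors of $\Z^n$ with $\gcd(y_i,y_j)\mid a_i-a_j$ for all $i,j$. Let $D_a$ be the series $D$ restricted to the $y$ satisfying these conditions. Then
\begin{equation}\label{dual}
\hat f(\bs)\prod_i(1+s_i)=\sum_{a\in\Z^n}D_a(\bs)\int_{-1/2}^{1/2}\prod_i\tilde h_{s_i}(\xi+a_i)\,d\xi.
\end{equation}
The right side converges absolutely, and so does the left side by positivity. We define $Z_\pi$ by keeping the $a$ whose level sets form the partition $\pi$. The formula for $Z_{\pi_0}$ is then Fourier inversion.

Let $\re\bs\in\Omega_\eta$ with $\eta<\frac12$, and let $\Delta$ be the product of the non-zero $|a_i-a_j|$. In the Euler factor of $D_a$ at $p$, a term with $L=p^j$ has modulus at most $p^{-j(1-\eta)}$. This factor is therefore $O(1)$, and for $p\nmid\Delta$ it equals $1+\sum_{I\in\cI_\pi}p^{-1-s_I}+O(p^{-2+2\eta})$. So $D_a/\prod_{I\in\cI_\pi}\zeta(1+s_I)$ is holomorphic and $O(\Delta^\eps)$.

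For $\xi\ne0$, the function $\tilde h_s(\xi)$ is continued to $\sigma=\re s>-\frac12$ by
\[
\tilde h_s(\xi)=\frac{\sin2\pi\xi}{\pi\xi}+2\int_1^\infty\frac{\cos2\pi\xi r}{r^{1+s}}dr=\frac{1+s}{\pi\xi}\int_1^\infty\frac{\sin2\pi\xi r}{r^{2+s}}dr.
\]
The range $[R,2R]$ contributes $O(R^{-\sigma}\min(1,|R\xi|^{-1/2}))$ to the first integral. This follows from the second derivative test if $|\operatorname{Im}s|\asymp|R\xi|$, and from the first derivative test otherwise. If $|\xi|\ge Y\ge1+|s|$, the first derivative test bounds the last expression by $O(Y\xi^{-2})$. Thus, for $1+|s|\le Y$,
\[
\tilde h_s(\xi)\ll\begin{cases}|\xi|^{\min(0,\sigma)}\log(1/|\xi|)&(0<|\xi|\le\frac12),\\ |\xi|^{-1/2}(1+|\xi|/Y)^{-1}&(|\xi|\ge\frac12).\end{cases}
\]
In \eqref{dual} we bound $\Delta^\eps$ by $\prod(1+|a_i|)^\eps$ and sum separately over the value of $a$ on each block. A singleton contributes $O(Y^{1/2+\eps})$ and a larger block contributes $O(Y^\eps)$, apart from the singular factors at $\xi=0$. The product of those factors is $O(|\xi|^{-\eta}\log^n(1/|\xi|))$, which is integrable.
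\end{proof}

\subsection{An upper bound after smoothing}
Fix $\eta\in(0,\frac12)$ satisfying \eqref{mom}, and a smooth $\phi\ge0$ of integral $1$ supported in $[-1,1]^n$. For $Y\ge1$, let $f_Y$ be the convolution of $f$ with $Y^n\phi(Yu)$. Define $g_\pi$ by
\[
\hat g_\pi(\bs)=e^{\bc\cdot\bs}\hat\phi(\bs/Y)Z_\pi(\bs)\prod_{I\in\cI_\pi}\frac{s_I}{1+s_I}.
\]
This function is holomorphic and rapidly decreasing in the tube over $\Omega_{1/2}$.

\begin{lemma}\label{gbound}
For each fixed $\bsig\in\Omega_\eta$ we have $g_\pi(u)\ll Y^{k(\pi)/2+\eps}e^{\bsig\cdot u}$.
\end{lemma}

\begin{proof}
The set of $\bsig$ for which this bound holds is convex. It therefore suffices to treat $\bsig\in\R_{\ge0}^n$ and $\bsig=-\eta\one_{\{i\}}$. For these we bound $\int|\hat g_\pi(\bsig+i\mathbf t)|d\mathbf t$. Note that $\hat\phi(\bs/Y)\ll(1+\|\mathbf t\|/Y)^{-C}$ for every $C$, and that $s\zeta(1+s)/(1+s)\ll\log(2+|s|)$ for $\re s\ge0$. This settles the first case.

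In the second case, at most $2^{n-1}$ zeta factors lie on the line $1-\eta$. By the inequality of the means, it is enough to prove for each $I$ that
\[
\int\big(1+|\zeta(1-\eta+it_I)|^{2^{n-1}}\big)\Big(1+\frac{\|\mathbf t\|}Y\Big)^{-C}\prod_j\frac{dt_j}{1+|t_j|}\ll Y^\eps.
\]
Split according to the index $j\in I$ for which $|t_j|$ is largest, so that $|t_j|\gg|t_I|$, and take $t_I$ as a variable in place of $t_j$. The integral over $t_I$ is $O(Y^\eps)$ by \eqref{mom}, and each of the others is $O(\log2Y)$.
\end{proof}

The next lemma removes the smoothing.

\begin{lemma}\label{unsmooth}
Let $\theta>0$, and let $\varrho$ be bounded and Lipschitz on $[0,\infty)$. Suppose that for each integer $j\ge2$ there is a polynomial $P_j$ of degree at most $2^n$ such that, with $Y=e^{\theta j}$,
\[
f_Y(\lambda\one+\bc)=P_j(\lambda)+\varrho(\lambda)+O(Y^{-1+\eps})\qquad(|\lambda-j|\le2).
\]
Then $f(\lambda\one+\bc)=P(\lambda)+\varrho(\lambda)+O(e^{-(\theta-\eps)\lambda})$ for some polynomial $P$.
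\end{lemma}

\begin{proof}
Since $M$ is monotonic, Lemma \ref{poisson} gives $f(u)\ll e^{\eps\|u\|}$. Hence $P_j$ is $O(Y^\eps)$ on $[j-2,j+2]$, and so is $P_j'$. Monotonicity also gives
\[
e^{-2n/Y}f_Y(u-\one/Y)\le f(u)\le e^{2n/Y}f_Y(u+\one/Y).
\]
So the hypothesis holds with $f$ in place of $f_Y$ when $|\lambda-j|\le1$. Comparing on $[j,j+1]$, we find that the coefficients of $P_{j+1}-P_j$ are $O(e^{-(\theta-\eps)j})$. We take $P=\lim P_j$.
\end{proof}

\subsection{Proof of the asymptotic formula}\label{asym}
There is an identity
\begin{equation}\label{pf}
\prod_{I\in\cI_\pi}\Big(1+\frac1{s_I}\Big)=\sum_{\substack{\cF\subset\cI_\pi\\ \one\notin\langle\cF\rangle}}\rho_\cF\Big(\frac1{s_{[n]}}\Big)\prod_{I\in\cF}\frac1{s_I},
\end{equation}
with polynomials $\rho_\cF$ of degree less than $2^n$. To see this, expand the product. Whenever a term has $\one=\sum_{I\in\cF}a_I\one_I$, multiply it by $1=\sum a_Is_I/s_{[n]}$. This replaces $\cF$ by smaller families, so the process stops.

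For a function $g$, put
\begin{equation}\label{Phi}
\Phi_\cF(\lambda)=\int_{\R_{\ge0}^\cF}g\Big(\lambda\one-\sum_{I\in\cF}v(I)\one_I\Big)dv.
\end{equation}
By Laplace inversion on $\re s_i>0$ and \eqref{pf},
\begin{equation}\label{decomp}
f_Y(\lambda\one+\bc)=\sum_\pi\sum_\cF\rho_\cF(\mathcal J)\Phi_\cF(\lambda),
\end{equation}
where $g=g_\pi$ and $\mathcal J$ is the operator $\int_{-\infty}^\lambda$. Lemma \ref{gbound} with $\bsig=\one$ shows that $\Phi_\cF$ decays exponentially at $-\infty$. Next take a normal $w$ with $\cF\subset\cF_w$, and $\bsig=-\eta w/K(w)+\eps\one$. Then $\bsig\in\Omega_\eta$, and $\sigma_I>0$ for $I\in\cF$. Therefore
\begin{equation}\label{Phibound}
\Phi_\cF(\lambda)\ll Y^{k(\pi)/2+\eps}e^{-(\eta/K(w)-\eps)\lambda}\qquad(\lambda\ge0),
\end{equation}
and Lemma \ref{normal} allows $K(w)\le K_{m(\pi)}$.

Replacing $\mathcal J$ by $-\int_\lambda^\infty$ changes \eqref{decomp} by a polynomial of degree less than $2^n$. After this replacement each term satisfies the bound \eqref{Phibound}. Take $\theta=\eta/K_n$, $Y=e^{\theta j}$ and $|\lambda-j|\le2$. Then every term is $O(Y^{-1+\eps})$, directly for $\pi_0$ and by \eqref{gap} for the other partitions. Lemma \ref{unsmooth} with $\varrho=0$ gives \eqref{goal} with exponent $\eta/K_n-\eps$. Taking $\eta$ close to $\eta_n$ proves Theorem \ref{main}.\qed

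\section{Proof of Theorem \ref{omega}}
Throughout this section $n$ is large, $\theta=(\frac12+\frac9n)/K_n$, and $\vartheta$ is an irrational number with
\[
\big(\tfrac12+\tfrac8n\big)/K_n<\vartheta<\theta.
\]
We must show that \eqref{goal} fails. Let $\cW$ be the set of normals with $K(w)>K_{n-1}$; they have no zero coordinate. We first compute the contribution of $\cW$ to the error term. We then show that its Laplace transform is unbounded on $\re s=-\vartheta$. The main difficulty is to exclude cancellation between different normals.

\subsection{The polynomials attached to a normal}
For $w\in\cW$, define the open convex cone
\[
\cC_w=\{u\in\R^n:w\cdot u>w'\cdot u\text{ for all normals }w'\notin\cW\}.
\]
It contains every $u\in\{0,1\}^n$ with $w\cdot u>K_{n-1}$. For $\cF\subset\cF_w$, let $S_\cF$ be the image of Lebesgue measure on $\R\times\R_{\ge0}^\cF$ under $(\lambda,v)\mapsto\lambda\one-\sum v(I)\one_I$. As distributions,
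\begin{equation}\label{spline}
\partial_\one S_\cF=0,\qquad\partial_{\one_I}S_\cF=-S_{\cF\smallsetminus\{I\}}\quad(I\in\cF).
\end{equation}
If $\dim\langle\cF\rangle\le n-2$, Lemma \ref{normal} shows that $\cC_w$ does not meet $\R\one+\langle\cF\rangle$. In this case we put $P_\cF=0$. If $\cF$ spans $w^\perp$, then $S_\cF$ has a density which is homogeneous of degree $d=\#\cF-n+1$ and is $O(\|u\|^d)$. By \eqref{spline} and induction on $\#\cF$, this density agrees on $\cC_w$ with a polynomial $P_\cF$. The polynomials $P_\cF$ also satisfy \eqref{spline}. We write $P_w=P_{\cF_w}$.

\begin{lemma}\label{radon}
Let $\cF$ span $w^\perp$, where $w\in\cW$. Let $g$ be continuous, with $|g(u)|\le C_{\bsig}e^{\bsig\cdot u}$ for all $\bsig\in\Omega_\eta$. Then
\[
\Phi_\cF(\lambda)=\Psi_\cF(\lambda)+O\big(Ce^{-(\eta/K_{n-1}-\eps)\lambda}\big)\qquad(\lambda\ge0),
\]
where $\Psi_\cF(\lambda)\ll Ce^{-\eps|\lambda|}$ on $\R$ and $\hat\Psi_\cF(s)=(P_\cF(-\partial)\hat g)(sw)$ near the imaginary axis. Here $C$ is the maximum of $C_{\bsig}$ over a finite set independent of $g$.
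\end{lemma}

\begin{proof}
The value $\Phi_\cF(\lambda)$ is the integral of $gS_\cF$ over the hyperplane $w\cdot u=\lambda$, for the measure $du/d(w\cdot u)$. Define $\Psi_\cF$ by replacing $S_\cF$ by $P_\cF$. Its stated properties hold because $\Omega_\eta$ is a neighbourhood of $0$. The two integrands differ only where $w'\cdot u\ge\lambda$ for some normal $w'\notin\cW$. There we use the bound for $g$ at finitely many $\bsig$ surrounding $-(\eta/K_{n-1}-\eps)w'$.
\end{proof}

The \emph{type} of $w\in\cW$ is the vector $\omega$ obtained by arranging the $|w_i|$ in increasing order. Fix a signed permutation $\gamma_w$ with $w=\gamma_w\omega$, and put
\[
K(\omega)=K(w),\qquad\cB_\omega=\{b\in\{\pm1\}^n:b\cdot\omega=1\}.
\]
We write $bx$ for the coordinatewise product. The normals of type $\omega$ are the permutations of the vectors $b\omega$ with $b\in\cB_\omega$. Since the construction of $P_w$ commutes with permutations, the polynomial
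\[
\Pi_\omega(x)=\sum_{b\in\cB_\omega}b_1\cdots b_n\,P_{b\omega}(bx)
\]
is invariant under the permutations fixing $\omega$. It is homogeneous of degree $\#\cB_\omega-n$, as is each $P_{b\omega}$.

\begin{lemma}\label{good}
There is a type $\omega^0$ with $K(\omega^0)\ge(1-\frac2n)K_n$ and $\Pi_{\omega^0}\ne0$. For some $w$ of this type and some basis $\cF\subset\cF_w$ of $w^\perp$, the constant $P_\cF$ is positive.
\end{lemma}

\begin{proof}
Take $\Sigma$ extremal in Lemma \ref{K}, with rows $b^1,\dots,b^n$. Write the sign vector $x$ of $\Sigma^{-1}\one$ as $\sum q_jb^j$, so that $\sum q_j=2K_n-1$. Changing the signs of rows and using maximality shows that all $q_j\ge0$. Let $q_1$ be the smallest, and replace $(b^1,q_1)$ by $(-b^1,-q_1)$. The solution of the new system $b^j\cdot\omega=1$ satisfies
\[
\tfrac12(1+\omega\cdot x)\ge(1-\tfrac2n)K_n>K_{n-1}.
\]
After a signed permutation of the coordinates, $\omega$ is therefore a type with $K(\omega)\ge(1-\frac2n)K_n$.

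For $b\in\cB_\omega$, the sets $I\in\cF_{b\omega}$ correspond to the $b'\in\cB_\omega\smallsetminus\{b\}$ through $bb'=\one-2\cdot\one_I$. Let $I_{kj}$ correspond to $(b,b')=(b^k,b^j)$, and put $\cF_k=\{I_{kj}:j\ne k\}$. Differentiate $\Pi_\omega$ once along each element of $\cB_\omega$ other than $b^1,\dots,b^n$. By \eqref{spline}, the result is a power of $2$ times $\sum_k\pm P_{\cF_k}$.

We evaluate the constant $P_{\cF_k}$ at the point
\[
\tfrac12(\one+b^kx)=\tfrac12(1+\omega\cdot x)\one-\sum_{j\ne k}q_j\one_{I_{kj}},
\]
which lies in $\{0,1\}^n$ and hence in $\cC_{b^k\omega}$. This cone avoids $\R\one+\langle\cF\rangle$ for every proper subfamily $\cF$ of $\cF_k$, so no $q_j$ vanishes. Thus $q_1<0<q_2,\dots,q_n$. It follows that $P_{\cF_1}>0$ and that $P_{\cF_k}=0$ for $k\ge2$.
\end{proof}

\subsection{The secondary term}
Put $J_\bc(\bs)=e^{\bc\cdot\bs}J(\bs)\prod(1+s_i)^{-1}$ and
\begin{equation}\label{R}
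R(s)=\sum_{w\in\cW}\Big(P_w(-\partial)\Big[J_\bc D\prod_{I\in\cF_w}s_I\Big]\Big)(sw).
\end{equation}

\begin{prop}\label{bounded}
Suppose that $\eta_nK_n\ge\frac45K_{n-1}$ and that \eqref{goal} holds. Then $R$ extends holomorphically to $-\theta<\re s<0$ and is bounded on $\re s=-\vartheta$.
\end{prop}

\begin{proof}
Since $\frac23\cdot\frac45>\frac12+\frac9n$, we can choose $\eta$ satisfying \eqref{mom} with $\theta'=2\eta/(3K_{n-1})>\theta$. Return to \S\ref{asym} with $Y=e^{\theta'j}$ and $|\lambda-j|\le2$. By \eqref{Phibound}, \eqref{gap} and Lemma \ref{normal}, every term is $O(Y^{-1+\eps})$ unless $\pi=\pi_0$ and $\cF$ spans $w^\perp$ for some $w\in\cW$. To these remaining terms we apply Lemma \ref{radon}. Up to a polynomial and $O(Y^{-1+\eps})$, we find that $f_Y(\lambda\one+\bc)$ equals
\[
\frac1{2\pi i}\int_{\re s=-\eps_0}R_Y(s)e^{\lambda s}ds,\qquad
R_Y(s)=\sum_{w\in\cW}\ \sum_{\langle\cF\rangle=w^\perp}\rho_\cF(1/s)\big(P_\cF(-\partial)\hat g_{\pi_0}\big)(sw),
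\]
for any small fixed $\eps_0>0$.

We claim that $R_Y$ is given by \eqref{R} with $J_\bc(\bs)\hat\phi(\bs/Y)$ in place of $J_\bc(\bs)$. For any polynomial $P$,
\[
P(-\partial)[(v\cdot\bs)h]=(v\cdot\bs)P(-\partial)h-(\partial_vP)(-\partial)h.
\]
By \eqref{spline}, $P_\cF(-\partial)$ thus commutes with functions of $s_{[n]}$. Also $P_\cF(-\partial)[s_Ih]=P_{\cF\smallsetminus\{I\}}(-\partial)h$ at the point $sw$, for $I\in\cF\subset\cF_w$. Now multiply \eqref{pf} by $\hat g_{\pi_0}\prod_{I\in\cF_w}s_I$ and apply $P_w(-\partial)$ at $sw$. The term indexed by $\cF$ involves the operator $P_{\cF\cap\cF_w}(-\partial)$. This vanishes unless $\cF\cap\cF_w$ spans $w^\perp$, and in that case $\cF\subset\cF_w$ because $\one\notin\langle\cF\rangle$. The claim follows.

No $w_i$ vanishes. So Lemma \ref{poisson} and Cauchy's inequalities give, on $\re s=-\eps_0$,
\[
R(s)\ll(1+|s|)^{1/2-n},\qquad R_Y(s)-R(s)\ll Y^{-1}(1+|s|)^{3/2-n}.
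\]
Let $\varrho$ be the inverse Laplace transform of $R$ on this line. It is independent of the small number $\eps_0$, and $\varrho,\varrho'\ll e^{-\eps_0\lambda}$ on $\R$. Lemma \ref{unsmooth} and \eqref{goal} show that $\varrho(\lambda)$ is a polynomial plus $O(e^{-\theta\lambda})$ for $\lambda\ge0$. The polynomial vanishes since $\varrho\to0$. Hence $\hat\varrho=R$ converges absolutely for $-\theta<\re s<0$.
\end{proof}

\subsection{The archimedean factor}
From now on $s=-\vartheta+it$ with $t\to+\infty$. We say that a function of $t$ \emph{has an expansion} if, for every $C$, it agrees up to $O(t^{-C})$ with a finite linear combination of functions
\[
t^a(\log t)^ke^{i(\alpha t\log t+\beta t)}\qquad(a,\beta\in\R,\ \alpha\in\Q,\ k\in\Z_{\ge0}).
\]
Such functions form an algebra.

\begin{lemma}\label{arch}
The function $J$ is holomorphic for $\re\bs\in\Omega_1$. For $w\in\cW$, the values of $J$ and of all its partial derivatives at $sw$ have expansions. Moreover $J(sw)\to v_0$, where $v_0>0$ is independent of $w$.
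\end{lemma}

\begin{proof}
The region $\max(1,|r_i|)\asymp R_i$ has volume $O(\prod R_i/\max R_i)$. Summing over dyadic $R_i$ proves absolute convergence over $\Omega_1$, which contains $-\vartheta w$. The region where all $|r_i|\le1$ contributes a constant $v_0>0$.

Consider the region where $|r_i|>1$ exactly for $i\in I$. There $\varphi=\prod_{i\in I}|r_i|^{w_i}$ is semialgebraic. Its level sets have measure zero, because the $r_i$ are pairwise non-proportional linear forms and $w_i\ne0$. This region contributes to $J$, or to a derivative of $J$, either zero or an integral $\int_0^\infty z^{-s}d\psi(z)$, where
\[
\psi(z)=\int_{\varphi\le z}\prod_{i\in I}|r_i|^{-1}(-\log|r_i|)^{j_i}\,dr
\]
is continuous and of bounded variation.

By \cite[Theorem 1.3]{CM}, the algebra generated by globally subanalytic functions and their logarithms is stable under convergent parametric integration. So $\psi$ belongs to this algebra. By Puiseux's theorem it is analytic outside a finite set. On either side of each $z_0\in[0,\infty]$, it is a polynomial in $\log\tau$ whose coefficients are convergent Puiseux series in $\tau$, where $\tau=|z-z_0|$, or $\tau=1/z$ at infinity.

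Thus $d\psi=\psi'dz$, and the integral tends to $0$ by the Riemann--Lebesgue lemma. To expand it, use a smooth partition of unity. Near $0$ and $\infty$, the series show that the operator $z\,d/dz$ preserves the integrability of $z^\vartheta\psi'$. These parts, and the analytic parts, are therefore $O(t^{-C})$ by partial integration. Near a finite singular point $z_0$, put $v=\log(z/z_0)$. Up to a function with arbitrarily many derivatives, the amplitude is a finite sum of one-sided terms $|v|^a\log^k|v|$ with $a>-1$, multiplied by a cut-off. Each of them contributes $z_0^{-it}t^{-a-1}$ times a polynomial in $\log t$, up to $O(t^{-C})$.
\end{proof}

\subsection{The Euler products}
For a type $\omega$, a sign vector $b$ and $\bz\in\mathbb C^n$ near $0$, put
\[
m_b=\tfrac12(1-b\cdot\omega)\le K_n,\qquad\ell_b=m_bs-\tfrac12b\cdot\bz,
\]
\[
\mathcal D_p=\sum_{j\ge0}p^{-j(1+s/2)}\prod_{i=1}^n\sum_{k=0}^jp^{(j/2-k)(s\omega_i+z_i)}.
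\]
The term $j=1$ is $\sum_bp^{-1-\ell_b}$, and the $j$-th term is a sum of $(j+1)^n$ products of $j$ of these monomials. Define
\[
E_\omega(s;\bz)=\prod_{b\in\cB_\omega}\ell_b\ \prod_b\zeta(1+\ell_b)\ \prod_p\Big(\mathcal D_p\prod_b(1-p^{-1-\ell_b})\Big).
\]
After finitely many factors $\zeta(2+\ell_b+\ell_{b'})^{\pm1}$ are extracted, the last product converges absolutely for $-2/(3K_n)<\re s\le0$. This continues $E_\omega$ meromorphically past $\re s=-\vartheta$.

The Euler factor of $D$ is $(1-1/p)\sum_jp^{-j}\prod_i\sum_{k\le j}p^{-ks_i}$. The expression $\mathcal D_p$ is unchanged by signed permutations of the vector $s\omega+\bz$. Hence, for $w$ of type $\omega$,
\begin{equation}\label{sym}
\Big(D\prod_{I\in\cF_w}s_I\Big)(sw+\bz)=E_\omega(s;\gamma_w^{-1}\bz)\qquad\text{when }z_{[n]}=0.
\end{equation}

Call $b$ \emph{large} if $\vartheta m_b>\frac12$. Using the functional equation $\zeta(1+\ell)=\chi(1+\ell)\zeta(-\ell)$, write $E_\omega=X_\omega F_\omega$ with
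\[
X_\omega=\prod_{b\in\cB_\omega}\ell_b\zeta(1+\ell_b)\prod_{b\text{ large}}\chi(1+\ell_b).
\]
Since $\vartheta$ is irrational, $F_\omega$ is an absolutely convergent Euler product times finitely many values of $\zeta^{\pm1}$ on lines strictly to the right of $\frac12$. Its Euler factors are
\[
F_{\omega,p}=\mathcal D_p\prod_{b\in\cB_\omega}(1-p^{-1-\ell_b})\prod_{b\text{ large}}\frac{1-p^{-1-\ell_b}}{1-p^{\ell_b}}.
\]

Let $\cA_\omega$ be the algebra of power series in $\bz$ invariant under the permutations fixing $\omega$, taken modulo terms of degree greater than $2^n$. Put $\cA=\prod_\omega\cA_\omega$. Taylor expansion at $\bz=0$ turns the families $(X_\omega)$ and $(F_\omega)$ into elements $X(t)$ and $F(t)$ of $\cA$. Let $q$ be a common denominator of all the $m_b$. Then $(F_{\omega,p})$ becomes $F_p(p^{-it/q})$, where $F_p$ is a real analytic map from the unit circle to $\cA$. The constant terms of $F_p(1)$ are positive, so $F_p$ is invertible at $1$ and almost everywhere.

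\begin{lemma}\label{span}
For every $p_0$ there is $p_1$ such that the products $\prod_{p_0<p\le p_1}F_p(\tau_p)$ with $|\tau_p|=1$ span $\cA$.
\end{lemma}

\begin{proof}
Let $V(p_0)$ be the span of the finite products $\prod F_p(\tau_p)/F_p(1)$ over distinct primes $p>p_0$. These spaces decrease with $p_0$, so they are eventually equal to a space $V$. Using disjoint sets of primes shows that $V$ is a subalgebra containing $1$. It suffices to prove that $V=\cA$.

For large $p$ we have $\log(F_p(\tau)/F_p(1))\in V$. So for $m\ne0$, the Fourier coefficient of $p^{-imt}$ in $\log F_p$ lies in $V$. This coefficient has the form
\[
p^{m\vartheta}\big(a_{0,m}(\bz\log p)+p^{-1}a_{1,m}(\bz\log p)+O(p^{-3/2})\big),
\]
with $a_{0,m},a_{1,m}\in\cA$ independent of $p$. Apply a linear form vanishing on $V$ and let $p\to\infty$. It follows that all homogeneous parts of $a_{0,m}$ and $a_{1,m}$ lie in $V$. Let $V'\subset V$ be the graded unital subalgebra that they generate.

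Put $L_m=(\sum_{m_b=m}e^{b\cdot\bz/2})_\omega$. If $m\ne0$ and $\vartheta m<\frac12$, then $a_{1,m}=L_m$. If $1/(2\vartheta)<m\le K_n$, then $a_{0,-m}(\bz)=L_m(-\bz)$, because $2m_b>K_n$ for large $b$. Finally $L_0(\bz)=L_1(-\bz)$, because $m_{-b}=1-m_b$. So $V'$ contains every $L_m$, and hence, for every real $y$, the element
\[
\sum_mL_me^{(1/2-m)y}=\Big(\prod_i2\cosh\frac{\omega_iy+z_i}2\Big)_\omega.
\]
As functions of $y$, its constant terms determine $\omega$ through their complex zeros. They are thus pairwise distinct for some $y$, so $V'$ contains the identity element of each $\cA_\omega$.

Taking logarithms and homogeneous parts, we find that $\sum_iz_i^jh^{(j)}(\omega_iy)\in V'\cap\cA_\omega$ for $j\ge1$, where $h(y)=\log\cosh(y/2)$. For distinct $a>0$, the functions $h^{(j)}(ay)$ are linearly independent, since their poles nearest to $0$ are $\pm i\pi/a$. So $V'$ contains all the power sums $\sum_{\omega_i=a}z_i^j$. These generate $\cA_\omega$.
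\end{proof}

\begin{lemma}\label{bohr}
Let $\Xi(t)=\sum\Xi_{\alpha,\beta}e^{i(\alpha t\log t+\beta t)}$ be a non-zero finite sum, where $\alpha\in\Q$, $\beta\in\R$ and the $\Xi_{\alpha,\beta}$ are linear forms on $\cA$. For some $\kappa>0$, we have
\[
|\Xi(t)(F(t))|>\kappa\|F(t)\|>\kappa^2
\]
on a set of $t$ of positive lower density.
\end{lemma}

\begin{proof}
Choose $p_0$ so that the numbers $\log p$ with $p>p_0$ are linearly independent over $\Q$ modulo the span of the $\beta$ and of the $\log p$ with $p\le p_0$. By Weyl's criterion, the phases occurring in $\Xi$ and the $\tau_p=p^{-it/q}$ have a joint limiting distribution. In it, the $\tau_p$ with $p>p_0$ are uniform, and are independent of each other and of the remaining phases. The limit $\Xi^*$ of $\Xi(t)$ is non-zero with positive probability.

For large $p$, the means and variances of $\log F_p(\tau_p)$ are summable. So $F^*=\prod_pF_p(\tau_p)$ converges almost surely to an invertible element. We now use Bohr's approximation (see \cite[\S11.9]{Ti}): if $\mathcal K$ is a compact subset of $\re z>\frac12$, the upper density of the $t$ with
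\[
\sup_{z\in\mathcal K}\Big|\zeta(z+it)\prod_{p\le p_2}(1-p^{-z-it})-1\Big|>\eps
\]
tends to $0$ as $p_2\to\infty$. Apply this to each zeta factor of $F$ which depends on $t$; the other factors converge absolutely. It follows that $(\Xi(t),F(t))$ has limiting distribution $(\Xi^*,F^*)$.

It remains to show that $\Xi^*(F^*)$ is not almost surely zero. Take $p_1$ from Lemma \ref{span}, and fix all the variables except the $\tau_p$ with $p_0<p\le p_1$. With positive probability, $\Xi^*(F^*)$ is then a non-zero linear form evaluated at $\prod_{p_0<p\le p_1}F_p(\tau_p)$. By Lemma \ref{span}, this is a continuous function of these $\tau_p$ which does not vanish identically.
\end{proof}

Finally we estimate $X$. By Stirling's formula, $X(t)$ has an expansion. Put
\[
\mu=\sum_{b\text{ large}}\big(\vartheta m_b-\tfrac12\big)\qquad\text{for }\omega=\omega^0.
\]
The constant term of $X_{\omega^0}$ has modulus $\asymp t^\mu$, and $\|X_{\omega^0}^{-1}\|\ll t^{-\mu+\eps}$. At least $n/2$ coordinates of $\omega^0$ are at most $4K(\omega^0)/n$. If $b$ equals $1$ at three of these coordinates and $-1$ elsewhere, then
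\[
\vartheta m_b\ge\Big(\frac12+\frac8n\Big)\Big(1-\frac2n\Big)\Big(1-\frac{12}n\Big)\ge\frac12+\frac1{2n}.
\]
Since $n$ is large, this gives
\begin{equation}\label{mu}
\mu\ge\frac1{2n}\binom{\lceil n/2\rceil}3>2n.
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{omega}(a)]
Define a linear form on $\cA$ by
\[
\Lambda_t(a)=\sum_{w\in\cW}P_w(-\partial_\bz)\big[J_\bc(sw+\bz)\,a_\omega(\gamma_w^{-1}\bz)\big]_{\bz=0},
\]
where $\omega$ is the type of $w$. Since $\partial_\one P_w=0$, the operator $P_w(-\partial)$ only differentiates along $\one^\perp$. Therefore \eqref{sym} gives $R(s)=\Lambda_t(X(t)F(t))$.

Let $a^0\in\cA$ have component $\Pi=\Pi_{\omega^0}$ at $\omega^0$ and $0$ elsewhere. For $w$ of type $\omega^0$, the polynomials $P_w$ and $\Pi$ are homogeneous of the same degree, so $k_w=P_w(-\partial)[\Pi\circ\gamma_w^{-1}]$ is a constant. Lemma \ref{arch} gives
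\[
s^n\Lambda_t(a^0)=\frac{v_0}{\omega^0_1\cdots\omega^0_n}\sum_{w\text{ of type }\omega^0}\sgn(w_1\cdots w_n)k_we^{s\,\bc\cdot w}+o(1).
\]
The sum is an exponential polynomial in $s$. Its value at $s=0$ is a positive multiple of $\Pi(-\partial)\Pi$, which is non-zero because $\Pi$ is real and non-zero. Hence the sum does not tend to $0$ on $\re s=-\vartheta$.

Evaluating at $X^{-1}a^0$, we deduce that the linear form $a\mapsto\Lambda_t(X(t)a)$ has norm $\gg t^{\mu-n-\eps}$ along a sequence $t\to\infty$. This linear form has an expansion. By \eqref{mu}, it therefore equals $t^\nu(\log t)^k(\Xi(t)+o(1))$, with $\nu>0$ and with $\Xi$ as in Lemma \ref{bohr}. That lemma shows that $R$ is unbounded on $\re s=-\vartheta$. By Proposition \ref{bounded}, \eqref{goal} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}(b)]
Let $\mathcal S_j$ be the set of $\bc$ for which \eqref{goal} holds with implied constant $j$, and with a polynomial whose degree and coefficients are bounded by $j$. This set is closed. Indeed, $f$ is continuous at $\lambda\one+\bc$ for all but countably many $\lambda$, and is right-continuous in $\lambda$. It suffices to show that $\mathcal S_j$ has empty interior.

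Suppose not, and choose a non-zero smooth $\psi\ge0$ with compact support in $-\mathcal S_j$. Take $w$ and $\cF$ from Lemma \ref{good}, and let $\nu=\#\{I:w_I\ne0\}$. For large $T$, put
\[
\psi_T(u)=\psi(u)e^{iTw\cdot u},\qquad g=f*\prod_I\partial_{\one_I}\psi_T,\qquad\hat g(\bs)=\hat\psi(\bs-iTw)\hat f(\bs)\prod_Is_I.
\]
The function \eqref{Phi} is then the value at $\lambda\one$ of $f*\prod_{I\notin\cF}\partial_{\one_I}\psi_T$. By the choice of $\psi$, it is a polynomial plus $O(T^\nu e^{-\theta\lambda})$.

Fix $\bsig\in\Omega_{1/2}$. We claim that $\int|\hat g(\bsig+i\mathbf t)|d\mathbf t\ll T^{\nu+n}$ for $T$ outside a set of density zero. The range $\|\mathbf t-Tw\|>T^\eps$ is negligible by the decay of $\hat\psi$. In the remaining range, $s_I\zeta(1+s_I)\ll T^{2\eps}$ if $w_I=0$. The mean square of $\zeta$ is bounded to the right of $\frac12$, so on the line $1+\sigma_I$ we have $|\zeta|>T^\eps$ on only $O(T^{1-2\eps})$ unit intervals at height $\asymp T$. Thus, for $T$ outside a set of density zero, $s_I\zeta(1+s_I)\ll T^{1+\eps}$ throughout the range if $w_I\ne0$. The claim now follows from Lemma \ref{poisson}.

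For such $T$, apply Lemma \ref{radon} with $\eta=\frac12$, noting that $1/(2K_{n-1})\ge3/(4K_n)>\theta$. Since $\Psi_\cF\to0$, the polynomial vanishes, and $\Psi_\cF(\lambda)\ll T^{\nu+n}\min(1,e^{-\theta\lambda})$. Therefore $\hat\Psi_\cF(-\vartheta+iT)\ll T^{\nu+n}$.

On the other hand, $\hat\Psi_\cF(s)=P_\cF\,\hat g(sw)$ near the imaginary axis. If $\pi\ne\pi_0$, then $\cF_w\not\subset\cI_\pi$ by Lemma \ref{normal}, so $Z_\pi\prod_Is_I$ vanishes at $sw$. By analytic continuation,
\[
\hat\Psi_\cF(s)=P_\cF\,\hat\psi\big((s-iT)w\big)J_{\mathbf 0}(sw)E_{\omega^0}(s;0)\prod_{w_I\ne0}(w_Is).
\]
At $s=-\vartheta+iT$, Lemmas \ref{arch} and \ref{bohr} show that this is $\gg T^{\nu-n+\mu}$ on a set of $T$ of positive lower density. This contradicts \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorems \ref{main} and \ref{omega}(b), from \eqref{size}, and from $\eta_n\ge2^{2-n}$.

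If $\zeta$ has no zero in $\re s>\frac78$, Littlewood's argument \cite[\S14.2]{Ti} gives $\zeta(\sigma+it)\ll t^\eps$ for $\sigma>\frac78$ and $t\ge1$. Hence $\eta_n\ge\frac18$. By \eqref{size} we can fix $m$ with $K_m>7^{m-1}$. Since $K_{n+m-1}\ge K_nK_m$, any $m-1$ consecutive large integers include an $n$ with $K_n>7K_{n-1}$. Theorem \ref{omega}(a) applies to these $n$. Together with Theorems \ref{main} and \ref{omega}(b), this proves (ii).

On the Lindel\"of hypothesis $\eta_n=\frac12$. Lemma \ref{K} gives $K_n\ge\frac85K_{n-1}$ for $n\ge6$, and (iii) follows.
\end{proof}

\end{document}
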